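\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{A sharp Tverberg theorem for balls and edge-disjoint Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph with vertices in $\rr^d$ is a Tverberg graph if the closed balls that have its edges as diameters share a point. We prove that any $n$ points in $\rr^d$ span $\left(\frac{1}{4d}-o(1)\right)n$ edge-disjoint Hamiltonian cycles whose union is a Tverberg graph, and that the constant $\frac1{4d}$ is optimal for every $d\ge 2$. We also show that, for all $d\ge2$ and all even $r$, the number of points needed to force an $r$-regular Tverberg graph is $2dr+O(d^2)$.
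\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem \cite{Tve66} says that \textit{any $(k-1)(d+1)+1$ points in $\rr^d$ can be split into $k$ parts whose convex hulls have a point in common}, and that fewer points do not suffice. Thus each additional convex hull through the common point costs $d+1$ points. In this paper we find the corresponding cost when convex hulls are replaced by balls and the parts are replaced by Hamiltonian cycles.

For a pair $e=xy$ of points of $\rr^d$, let $D(e)$ be the closed ball with diameter $xy$. The following notion is due to Sober\'on and Tang \cite{ST21}.

\begin{definition}
Let $S\subset\rr^d$ be finite. A graph $G$ with vertex set $S$ is a \emph{Tverberg graph} for $S$ if
\[
\bigcap_{e\in E(G)}D(e)\neq\emptyset .
\]
\end{definition}

The first results on these graphs were about perfect matchings in the plane \cite{HPSS19, BCF23}. Sober\'on and Tang proposed the general problem of describing the Tverberg graphs of a set, and proved two theorems in that direction. The first gives a Hamiltonian cycle that is a Tverberg graph for any odd planar set. The second gives, for $n$ points in $\rr^d$, a Tverberg graph of minimum degree about $n/(d+1)$, with no control on its structure. They left the following question open.

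\begin{problem}[Sober\'on and Tang]\label{prob:ST}
Does every finite set of at least three points in $\rr^d$ have a Hamiltonian cycle that is a Tverberg graph?
\end{problem}

Pirahmad, Polyanskii, and Vasilevskii \cite{PPV24} gave a positive answer for all planar sets, and found Tverberg perfect matchings in every dimension. Barabanshchikova and Polyanskii \cite{BP24} showed that a longest spanning tree is a Tverberg graph in every dimension. Problem \ref{prob:ST} appears as Open Problem 18 in the survey \cite{Pol25}.

Our main result shows that a large set has linearly many Hamiltonian cycles of this kind, pairwise edge-disjoint, and with a single point common to all their balls.

\begin{theorem}\label{thm:cycles}
For every $d\ge2$ and $\eps>0$ there is an $n_0$ such that the following holds. Every set $S$ of $n\ge n_0$ points in $\rr^d$ has at least
\[
\left(\frac1{4d}-\eps\right)n
\]
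pairwise edge-disjoint Hamiltonian cycles whose union is a Tverberg graph for $S$.
\end{theorem}

The union of $k$ edge-disjoint Hamiltonian cycles is $2k$-regular. For regular graphs we obtain a non-asymptotic bound, valid in all dimensions and for all even degrees.

\begin{theorem}\label{thm:regular}
Let $d\ge2$ and let $r$ be a positive even integer. Every set of at least $2dr+100d^2$ points in $\rr^d$ has an $r$-regular Tverberg graph.
\end{theorem}

The leading constants in both theorems are best possible.

\begin{theorem}\label{thm:upper}
For all $d\ge2$ and $n\ge 2d+1$ there is a set of $n$ points in $\rr^d$ such that every regular Tverberg graph for it has degree at most $\frac{n}{2d}+d$.
\end{theorem}

So each additional Hamiltonian cycle costs $4d$ points, in the following sense.

\begin{corollary}\label{cor:number}
Let $t(d,k)$ be the least integer such that every set of at least $t(d,k)$ points in $\rr^d$ has $k$ edge-disjoint Hamiltonian cycles whose union is a Tverberg graph. For every $d\ge2$ the number $t(d,k)$ is finite, and $t(d,k)=(4d+o(1))k$ as $k\to\infty$.
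\end{corollary}

In particular, in each dimension Problem \ref{prob:ST} has a positive answer for all large sets. We do not settle it for sets that are small compared with the dimension.

As in \cite{ST21}, we look for a suitable point first and build the graph around it afterwards. In the plane one can use two orthogonal lines that split the set into four equal parts, since their intersection lies in the disk of any two points from opposite quadrants. This observation is the basis of the planar proofs in \cite{PPV24}, and it explains the degree $n/4$ in Theorem \ref{thm:regular} for $d=2$. For general $d$ we use a fixed-point argument that moves the candidate point towards the vertices whose degrees are furthest below $r$. It gives a fractional regular graph, and it lets us prescribe in advance the weights of a small proportion of the edges. This freedom removes the parity obstructions to rounding and forces the rounded graph to have no sparse cut. We then decompose almost all of that graph into Hamiltonian cycles.

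Section \ref{sec:notation} contains the notation and two lemmas on deep points. We prove Theorem \ref{thm:regular} in Section \ref{sec:regular}, Theorem \ref{thm:cycles} in Section \ref{sec:cycles}, and Theorem \ref{thm:upper} in Section \ref{sec:remarks}, which ends with open problems.

\section{Notation and general position assumptions}\label{sec:notation}

Throughout, $S$ is a set of $n$ points in $\rr^d$ and $d\ge2$. A \emph{cut} of a set is a partition $(A,B)$ into two nonempty parts. We write $E(A,B)$ for the set of pairs with one element in each part, and $e_G(A,B)$ for the number of those that are edges of $G$.

We say that $S$ is in \emph{general position} if no hyperplane contains $d+1$ of its points. It is enough to prove Theorems \ref{thm:cycles} and \ref{thm:regular} for such sets. Indeed, approximate $S$ by labeled sets in general position. Along a subsequence the graphs we obtain coincide as labeled graphs, and common points of their balls converge. The limit is a common point of the corresponding balls for $S$.

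For a pair $e=xy$ and $p\in\rr^d$, put
\[
g_e(p)=\langle x-p,y-p\rangle .
\]
Then $p\in D(e)$ if and only if $g_e(p)\le0$. Let $G_p$ be the graph on $S$ formed by all pairs $e$ with $g_e(p)\le 0$.

The \emph{depth} of $p$ is the least number of points of $S$ in a closed half-space containing $p$. Let $C_r$ be the set of points of depth at least $r$. By separation, $p\in C_r$ if and only if $p\in\conv X$ for every $X\subset S$ with $|X|=n-r+1$. Hence $C_r$ is a compact intersection of finitely many closed half-spaces, each containing at least $n-r+1$ points of $S$. By the centerpoint theorem \cite[Section 1.4]{Mat02}, $C_r\ne\emptyset$ when $r\le n/(d+1)$.

The argument for the next lemma is taken from \cite{PPV24, BP24}.

\begin{lemma}\label{lem:connected}
If $X\subset S$ and $p\in\conv X$, then $X$ induces a connected subgraph of $G_p$. Consequently, if $p\in C_r$, then $e_{G_p}(A,B)\ge r$ for every cut $(A,B)$ of $S$.
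\end{lemma}

\begin{proof}
Take $p$ as the origin, and let $\sum_{x\in X}\lambda_xx=0$ be a convex combination. Suppose that $(A,B)$ is a cut of $X$ with $\langle x,y\rangle>0$ for all $x\in A$ and $y\in B$. We may assume that $\lambda_x>0$ for some $x\in A$. Then $a=\sum_{x\in A}\lambda_xx$ satisfies $\langle a,y\rangle>0$ for all $y\in B$. Thus $a\neq0$, while $-\|a\|^2=\sum_{y\in B}\lambda_y\langle a,y\rangle\ge0$, a contradiction.

If $p\in C_r$, deleting fewer than $r$ vertices therefore leaves $G_p$ connected. So $G_p$ is $r$-connected, and hence $r$-edge-connected.
\end{proof}

\begin{lemma}\label{lem:cuts}
There is a constant $c=c(d)>0$ such that, if $n$ is large and $p$ has depth at least $n/(3d)$, then $e_{G_p}(A,B)\ge c|A||B|$ for every cut $(A,B)$ of $S$.
\end{lemma}

\begin{proof}
Take $p$ as the origin and let $k=\lfloor n/(3d(d+1))\rfloor$. Using Carath\'eodory's theorem repeatedly, we find disjoint sets $X_1,\dots,X_k\subset S$ of size at most $d+1$, and positive numbers $\lambda_x$, with $\sum_{x\in X_i}\lambda_xx=0$ for each $i$. Every point outside $X_i$ has a neighbor in $X_i$. So if at least $k/3$ of these sets lie in $A$, then $e_{G_p}(A,B)\ge k|B|/3$. The same holds with $A$ and $B$ exchanged.

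Otherwise, $t\ge k/3$ of the sets meet both $A$ and $B$. For each of them let
\[
a_i=\sum_{x\in X_i\cap A}\lambda_xx=-\sum_{y\in X_i\cap B}\lambda_yy .
\]
If $i<j$ and $\langle a_i,a_j\rangle\ge0$, then $G_p$ has an edge between $X_i\cap A$ and $X_j\cap B$. No $d+2$ vectors in $\rr^d$ have pairwise negative inner products. By Tur\'an's theorem, there are at least $\frac{t^2}{2(d+1)}-\frac t2$ such pairs $i<j$. In every case the bound is at least $c|A||B|$ for a suitable $c=c(d)$.
\end{proof}

\section{Regular Tverberg graphs}\label{sec:regular}

Given weights $w_e$ on the pairs of $S$, write $\deg_w(x)=\sum_{e\ni x}w_e$. The following proposition is the core of the paper. The reader may first think of the case $\ell_e=0$ and $u_e=1$.

\begin{proposition}\label{prop:fractional}
Let $r$ be an integer and $m$ a real number with $d\le m\le r/2$. Let $S$ be in general position, with
\begin{equation}\label{eq:size}
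n>2dr+3(d+1)(2m+1).
\end{equation}
For each pair $e$ of $S$, let $0\le\ell_e\le u_e\le1$ be given, such that
\[
\sum_{e\ni x}\ell_e\le m\quad\text{and}\quad\sum_{e\ni x}(1-u_e)\le m\qquad\text{for all }x\in S.
\]
Then there are a point $p\in C_r$ and weights $w_e\in[0,1]$ such that
\begin{enumerate}
\item[(a)] $\deg_w(x)=r$ for every $x\in S$,
\item[(b)] $\ell_e\le w_e\le u_e$ for every edge $e$ of $G_p$, and
\item[(c)] the pairs of positive weight form a Tverberg graph.
\end{enumerate}
\end{proposition}

\begin{proof}
If a graph $G$ on $S$ is not a Tverberg graph, then $\min_p\max_{e\in E(G)}g_e(p)>0$. As there are finitely many graphs on $S$, we can fix $\delta>0$ with the following property: whenever $g_e(p)<\delta$ for some $p$ and all $e\in E(G)$, the graph $G$ is a Tverberg graph.

Let $\varphi:\rr\to[0,1]$ be continuous, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$. For $p\in C_r$, consider the box $Q(p)$ of all weightings $w$ with
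\[
\varphi(g_e(p))\,\ell_e\le w_e\le\varphi(g_e(p))\,u_e\qquad\text{for all }e.
\]
Every $w\in Q(p)$ satisfies (b) and (c). It remains to achieve (a).

The vectors $(r-\deg_w(x))_{x\in S}$ with $w\in Q(p)$ form a compact convex subset of $\rr^S$ that varies continuously with $p$. Let $\pi(p)$ be its point of least Euclidean norm. Then $\pi(p)$ is continuous in $p$. Let $T(p)\subset S$ be the set of points at which $\pi(p)$ takes its largest value.

The set $C_r$ is nonempty, since $r\le n/(2d)\le n/(d+1)$. Let $P$ be the nearest-point projection onto $C_r$. The correspondence
\[
(p,q)\longmapsto\{P(q)\}\times\conv T(p)
\]
on $C_r\times\conv S$ has a closed graph and nonempty convex values. By Kakutani's theorem there is a pair $(p,q)$ with
\begin{equation}\label{eq:fixed}
p=P(q),\qquad q\in\conv T(p).
\end{equation}
Fix this pair, and take $p$ as the origin. Write $\pi=\pi(p)$ and $T=T(p)$, and choose $w\in Q(p)$ with $\pi_x=r-\deg_w(x)$ for all $x$. We assume that $\pi\neq0$ and derive a contradiction to \eqref{eq:size}.

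The weighting $w$ minimizes $\sum_x(r-\deg_w(x))^2$ over $Q(p)$. Therefore
\begin{equation}\label{eq:optimal}
\begin{aligned}
\pi_x+\pi_y>0\ \text{ and }\ \langle x,y\rangle\le0&\quad\Longrightarrow\quad w_{xy}=u_{xy},\\
\pi_x+\pi_y<0&\quad\Longrightarrow\quad w_{xy}\le\ell_{xy}.
\end{aligned}
\end{equation}
Let $M=\max_x\pi_x$. Suppose that $\pi_x<-M$ for some $x$. Then $\pi_x+\pi_y<0$ for all $y\in S$, including $y=x$. But \eqref{eq:optimal} gives $\deg_w(x)\le m<r$, that is, $\pi_x>0$. This is impossible, so all coordinates of $\pi$ lie in $[-M,M]$, and $M>0$. Put
\[
Z=\{z\in S:\pi_z=-M\},\qquad U=S\setminus Z .
\]
Note that $T\subset U$. For $x\in T$ let $s(x)$ be the total weight of the pairs joining $x$ to other points of $U$, so $0\le s(x)<r$. Choose $x_0\in T$ for which $s=s(x_0)$ is smallest. We bound $|Z|$ and $|U|$ in terms of $s$.

\begin{claim}\label{claim:Z}
We have $(r-m)|Z|\le(r-s)|U|$.
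\end{claim}

\begin{proof}
Each $z\in Z$ has $\deg_w(z)>r$. By \eqref{eq:optimal}, the pairs joining $z$ to $S\setminus T$ have total weight at most $m$. So the total weight between $Z$ and $T$ is at least $(r-m)|Z|$. Each $x\in T$ has $\deg_w(x)<r$, so it contributes at most $r-s$ to this total. Finally, $|T|\le|U|$.
\end{proof}

\begin{claim}\label{claim:U}
We have $|U|\le(s+m+1)+d(r+m+1)$.
\end{claim}

\begin{proof}
For a vector $v$, let $N(v)=\{y\in U:\langle v,y\rangle\le0\}$. If $x\in T$ and $y\in N(x)\setminus\{x\}$, then $w_{xy}=u_{xy}$ by \eqref{eq:optimal}. Hence
\begin{equation}\label{eq:nbhd}
|N(x)|\le s(x)+m+1\le r+m+1\qquad\text{for }x\in T.
\end{equation}

By \eqref{eq:fixed}, the vector $q$ lies in the normal cone of $C_r$ at the origin. So $q$ is a nonnegative combination of outer normals $\nu_1,\dots,\nu_t$ of half-spaces that define $C_r$ and have the origin on their boundary. At most $r-1$ points of $S$ lie outside such a half-space, and at most $d$ lie on its boundary. Thus $|N(-\nu_j)|\le r+m+1$ as well. Let $W=T\cup\{-\nu_1,\dots,-\nu_t\}$. Since $q\in\conv T$, we have $0\in\conv W$.

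If $x_0=0$, then $U=N(x_0)$ and the claim follows from \eqref{eq:nbhd}. Otherwise, let $\tau\ge0$ be the largest number with $-\tau x_0\in\conv W$. This point is on the boundary of $\conv W$ in $\rr^d$, so it is a convex combination of only $d$ elements $v_1,\dots,v_d\in W$, not necessarily distinct. If $y\in U\setminus N(x_0)$, then $\langle-\tau x_0,y\rangle\le0$, and so $y\in N(v_i)$ for some $i$. Therefore
\[
U=N(x_0)\cup N(v_1)\cup\dots\cup N(v_d),
\]
which gives the claim.
\end{proof}

To finish, write $\rho=r-m$, $\sigma=s-m$, and $b=(d+1)(2m+1)$. Then $\rho\ge m$ and $-m\le\sigma<\rho$. The two claims give
\[
n=|U|+|Z|\le\Bigl(2-\frac{\sigma}{\rho}\Bigr)(d\rho+b+\sigma).
\]
If $\sigma\ge0$, the right side is at most $2(d\rho+b)+(2-d)\sigma\le 2dr+2b$. If $\sigma<0$, it is at most $(2+m/\rho)(d\rho+b)\le2d\rho+dm+3b\le2dr+3b$. Both bounds contradict \eqref{eq:size}. Hence $\pi=0$, which is (a).
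\end{proof}

To round the weights we use a theorem of Edmonds and Johnson \cite{EJ70}; see also \cite[Chapter 33]{Sch03}. It states that the convex hull of the incidence vectors of the $r$-regular graphs on $S$ consists of the weightings with $0\le w_e\le1$ and $\deg_w\equiv r$ that satisfy
\begin{equation}\label{eq:blossom}
\sum_{e\in E(A,S\setminus A)\setminus F}w_e+\sum_{e\in F}(1-w_e)\ge1
\end{equation}
for all $A\subset S$ and $F\subset E(A,S\setminus A)$ with $r|A|+|F|$ odd.

\begin{lemma}\label{lem:round}
Let $r$ be even, and let $w_e\in[0,1]$ be weights with $\deg_w\equiv r$. Suppose that
\[
\sum_{e\in E(A,B)}\min\{w_e,1-w_e\}\ge1
\]
for every cut $(A,B)$ of $S$. Then some $r$-regular graph on $S$ contains every pair of weight $1$ and no pair of weight $0$.
\end{lemma}

\begin{proof}
Since $r$ is even, the set $F$ in \eqref{eq:blossom} is nonempty, so $(A,S\setminus A)$ is a cut. The hypothesis then implies \eqref{eq:blossom}. Thus $w$ is a convex combination of incidence vectors of $r$-regular graphs. Any graph with a positive coefficient in this combination works.
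\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $R$ be the largest even integer with $2dR+30d^2\le n$. Then $R\ge r$ and, as $n\ge100d^2$,
\[
R>\frac n{2d}-15d-2\ge\frac n{2d}-16d\ge\frac n{3d}>6d .
\]
Apply Proposition \ref{prop:fractional} with degree $R$, with $m=3d$, and with $\ell_e=1/R$ and $u_e=1-1/R$ for all $e$. Its hypotheses hold because $n/R\le3d$ and $3(d+1)(6d+1)<30d^2$.

By Lemma \ref{lem:connected}, each cut is crossed by at least $R$ edges of $G_p$. By (b), each of them has $\min\{w_e,1-w_e\}\ge1/R$. Lemma \ref{lem:round} and (c) now give an $R$-regular Tverberg graph. By Petersen's theorem it is an edge-disjoint union of $2$-factors, and we keep $r/2$ of them.
\end{proof}

A regular graph can be disconnected, so this is not yet enough for Hamiltonian cycles. We use the bounds $\ell_e$ a second time, to force a random sample of $G_p$ into the graph. The sample must be drawn before $p$ is known.

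\begin{proposition}\label{prop:dense}
For every $d\ge2$ and $\eps>0$ there is a $\gamma>0$ such that the following holds for large $n$. Every set $S$ of $n$ points in general position in $\rr^d$ has an $r$-regular Tverberg graph $H$, with $r$ even and $r\ge(\frac1{2d}-\eps)n$, such that $e_H(A,B)\ge\gamma|A||B|$ for every cut $(A,B)$.
\end{proposition}

\begin{proof}
We may assume that $\eps<1/(6d)$. Choose an even $r$ with
\[
\Bigl(\frac1{2d}-\eps\Bigr)n\le r\le\Bigl(\frac1{2d}-\frac\eps2\Bigr)n ,
\]
so that $r\ge n/(3d)$. Let $c$ be as in Lemma \ref{lem:cuts}, and let $\theta=\min\{c/8,\eps/30\}$. Form a random graph $\Gamma$ on $S$ by keeping each pair independently with probability $\theta$. For large $n$, with positive probability:
\begin{enumerate}
\item[(i)] $\Gamma$ has maximum degree at most $2\theta n$, and
\item[(ii)] $e_{\Gamma\cap G_p}(A,B)\ge\theta c|A||B|/2$ for every $p\in C_r$ and every cut with $|A|,|B|\ge n/(6d)$.
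\end{enumerate}
Part (i) follows from Chernoff's bound. For (ii), note that each $g_e(p)$ is an affine function of $(p,\|p\|^2)\in\rr^{d+1}$. So the number of distinct graphs $G_p$ is bounded by the number of faces of an arrangement of $\binom n2$ hyperplanes in $\rr^{d+1}$, which is $O(n^{2d+2})$. There are at most $2^n$ cuts. For a fixed graph and a fixed cut, Lemma \ref{lem:cuts} and Chernoff's bound show that (ii) fails with probability $e^{-\Omega(n^2)}$. A union bound applies.

Fix such a graph $\Gamma$. Put $\ell_e=u_e=1$ on the edges of $\Gamma$, and $\ell_e=\theta$, $u_e=1-\theta$ on the other pairs. The hypotheses of Proposition \ref{prop:fractional} hold with $m=3\theta n$ for large $n$. In particular, \eqref{eq:size} holds because $n-2dr\ge d\eps n$ and $18(d+1)\theta\le27d\theta<d\eps$. Let $p$ and $w$ be the resulting point and weights.

For a cut with $|A|\le|B|$, the number of crossing edges of $G_p$ outside $\Gamma$ is at least
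\[
c|A|\,\frac n2-2\theta n|A|\ge\frac{cn}{4}.
\]
Each has $\min\{w_e,1-w_e\}\ge\theta$, so Lemma \ref{lem:round} applies for large $n$. It gives an $r$-regular Tverberg graph $H$ that contains $\Gamma\cap G_p$.

Cuts with both parts of size at least $n/(6d)$ are handled by (ii). If $|A|<n/(6d)$, every vertex of $A$ has at least $r-|A|\ge n/(6d)$ neighbors in $B$, and similarly with $A$ and $B$ exchanged. So we may take $\gamma=\min\{\theta c/2,1/(6d)\}$.
\end{proof}

\section{From regular graphs to Hamiltonian cycles}\label{sec:cycles}

The remaining step involves no geometry.

\begin{proposition}\label{prop:decompose}
For all $\gamma,\eps\in(0,1)$ the following holds for large $n$. Let $H$ be an $r$-regular graph on $n$ vertices, with $r$ even, such that $e_H(A,B)\ge\gamma|A||B|$ for every cut. Then $H$ has at least $r/2-\eps n$ edge-disjoint Hamiltonian cycles.
\end{proposition}

Theorem \ref{thm:cycles} follows by applying Propositions \ref{prop:dense} and \ref{prop:decompose}, each with $\eps/2$ in place of $\eps$.

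For robust expanders, K\"uhn and Osthus \cite{KO14} obtain a complete decomposition into Hamiltonian cycles. Our graph need not be a robust expander: if $S$ is close to a line, then $H$ may be nearly bipartite. We follow the strategy of Frieze and Krivelevich \cite{FK05}, which is to set aside a sparse reserve, split the rest into factors with few cycles, and join the cycles of each factor using the reserve.

Digraphs have no loops or parallel arcs, but may have opposite arcs. A digraph is \emph{$k$-regular} if all in-degrees and out-degrees equal $k$. A \emph{$1$-factor} is a spanning $1$-regular subdigraph, that is, a family of disjoint directed cycles covering all vertices. We use four known results.

\begin{enumerate}
\item[(R1)] (Lo, Patel, and Y\i ld\i z \cite[Theorem 1.3 and the paragraph after it]{LPY}.) For every $\alpha>0$ and large $n$, every $k$-regular digraph on $n$ vertices with $k\ge\alpha n$ has a $1$-factor all of whose cycles have length at least $k/2$.
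\item[(R2)] (Huang, Ma, Shapira, Sudakov, and Yuster \cite[Corollary 1.3]{HMSSY13}.) A digraph with $n$ vertices and $m>0$ arcs, in which each vertex has equal in-degree and out-degree, has a directed cycle of length at most $6n^2/m$.
\item[(R3)] (The directed removal lemma of Alon and Shapira \cite{AS04}.) For all $h\ge3$ and $a>0$ there is a $b>0$ such that a digraph on $N$ vertices with at least $aN^2$ arc-disjoint directed $h$-cycles has at least $bN^h$ directed $h$-cycles.
\item[(R4)] (Erd\H{o}s \cite{Erd64}.) For all $h$ and $b>0$ there is an $L$ with the following property. If $L\le|I_i|\le2L$ for each $i$, then every subset of $I_1\times\dots\times I_h$ of density at least $b$ contains a product $X_1\times\dots\times X_h$ with $|X_i|=2$ for each $i$.
\end{enumerate}

The next lemma joins cycles by changing a bounded number of arcs.

\begin{lemma}\label{lem:merge}
For every $\eta\in(0,1)$ there is a $K$ such that the following holds for large $n$. Let $F$ be a $1$-regular digraph on a set $V$ of $n$ vertices, with all cycles of length at least $\eta n$. Let $A$ be the vertex set of one of its cycles. Let $R$ be a regular digraph on $V$, arc-disjoint from $F$, with at least $\eta n^2$ arcs from $A$ to $B=V\setminus A$. Then $F\cup R$ has a $1$-factor $F'$ that uses at most $K$ arcs of $R$ and is obtained from $F$ by replacing two or more cycles by a single cycle on the union of their vertex sets.
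\end{lemma}

\begin{proof}
Let $f(x)$ be the successor of $x$ in $F$. Define a digraph $J$ on $V$ in which $(x,y)$ is an arc when $(x,f(y))$ is an arc of $R$. It has no loops, since $R$ and $F$ are arc-disjoint. It is regular, and as $f(B)=B$ it has at least $\eta n^2$ arcs from $A$ to $B$.

First we find many short closed walks in $J$. Remove directed cycles of length at most $12/\eta$ for as long as possible. In-degrees remain equal to out-degrees, so by (R2) fewer than $\eta n^2/2$ arcs are left. Hence at least $\eta^2n^2/24$ of the removed cycles contain an arc from $A$ to $B$. Let $h=\lceil12/\eta\rceil!$, and let $\mathcal W\subset V^h$ be the set of closed walks $(x_1,\dots,x_h)$ of $J$ with $x_1\in A$ and $x_2\in B$. Indices are taken modulo $h$. Each of those removed cycles, traversed the right number of times, gives an element of $\mathcal W$.

Take $h$ disjoint copies of $V$ and place a copy of the arcs of $J$ from the $i$-th copy to the $(i+1)$-th. From the first copy to the second, keep only the arcs from $A$ to $B$. The directed $h$-cycles of this digraph correspond to the elements of $\mathcal W$, and we have found $\eta^2n^2/24$ arc-disjoint ones. By (R3), $|\mathcal W|\ge2bn^h$ for some $b=b(\eta)>0$.

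Next we localize these walks. Let $L$ be given by (R4) for $h$ and $b$. Cut the cycles of $F$ into \emph{intervals} of between $L$ and $2L$ consecutive vertices. Only $O(n^{h-1})$ tuples have two coordinates in the same interval. By averaging, there are distinct intervals $I_1,\dots,I_h$ such that $\mathcal W$ has density at least $b$ in $I_1\times\dots\times I_h$. By (R4) there are sets $X_i=\{x_i,x_i'\}\subset I_i$ whose product lies in $\mathcal W$. Name the points so that $x_i$ precedes $x_i'$ in $I_i$. Then $X_1\subset A$, $X_2\subset B$, and
\begin{equation}\label{eq:complete}
R\text{ contains all arcs from }X_i\text{ to }f(X_{i+1}),\text{ for every }i.
\end{equation}

Finally, delete from $F$ the $2h$ arcs that leave points of $X_1\cup\dots\cup X_h$. The affected cycles, of which there are at least two, break into $2h$ paths, some possibly single vertices. Form a directed multigraph on $\mathbb Z/h\mathbb Z$ with one arc from $i$ to $j$ for each path that starts in $f(X_{i+1})$ and ends in $X_j$. All its in-degrees and out-degrees equal $2$. Since the intervals are disjoint, one of the paths goes from $f(x_{i+1})$ to $x'_{i+1}$. So there is an arc from $i$ to $i+1$ for every $i$, and the multigraph has an Euler circuit.

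This circuit orders the $2h$ paths cyclically, so that a path ending in $X_j$ is always followed by a path starting in $f(X_{j+1})$. By \eqref{eq:complete}, we can join consecutive paths by arcs of $R$. The result is a single cycle through all vertices of the affected cycles. The lemma holds with $K=2h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decompose}]
Orient $H$ along an Euler circuit. This gives a $k$-regular digraph with $k=r/2\le n/2$ and no opposite arcs. Every cut $(A,B)$ has at least $\gamma|A||B|/2$ arcs from $A$ to $B$. By K\H{o}nig's theorem the digraph splits into $k$ $1$-factors. Let $M_1,\dots,M_k$ be their permutation matrices.

We first choose the reserve. Let $\theta=\eps/2$, let $\xi_1,\dots,\xi_k$ be independent Bernoulli variables of mean $\theta$, and let $R$ be the union of the factors with $\xi_i=1$. Put $Y=\sum_i(\xi_i-\theta)M_i$. In the expansion of $\mathbb E\tr(YY^{\mathsf T}YY^{\mathsf T})$, a term vanishes if some index occurs exactly once. At most $3k^2$ terms remain, each of absolute value at most $n$. So the expectation is at most $n^3$, and we can fix an outcome in which $Y$ has operator norm at most $n^{3/4}$.

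For any sets $A$ and $B$, the number of arcs of $R$ from $A$ to $B$ then differs from its expectation by at most $n^{7/4}$. In particular, for large $n$, the digraph $R$ is regular of degree at most $\theta k+n^{3/4}\le\eps n/2$. Moreover, a cut with $|A|,|B|\ge\eps n/4$ has $|A||B|\ge\eps n^2/8$, so $R$ has at least
\begin{equation}\label{eq:reserve}
\frac{\gamma\eps^2}{32}\,n^2-n^{7/4}
\end{equation}
arcs from $A$ to $B$.

The arcs outside $R$ form a regular digraph. Use (R1) to remove $1$-factors from it for as long as its degree is at least $\eps n/2$. We obtain arc-disjoint $1$-factors $F_1,\dots,F_t$ with $t\ge k-\eps n$, all of whose cycles have length at least $\eps n/4$. Each has at most $4/\eps$ cycles.

Let $\eta=\gamma\eps^2/64$. While some $F_i$ has more than one cycle, apply Lemma \ref{lem:merge} to $F_i$ and $R$. Replace $F_i$ by the new factor $F_i'$, and replace $R$ by $(R\cup F_i)\setminus F_i'$. The reserve stays regular and arc-disjoint from all the factors, and cycles only get longer. There are at most $4n/\eps$ steps, and each removes at most $K$ arcs from $R$. So the counts in \eqref{eq:reserve} drop by only $O(n)$ in total. They stay above $\eta n^2$, and the lemma applies at every step.

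At the end, $F_1,\dots,F_t$ are arc-disjoint directed Hamiltonian cycles. As there are no opposite arcs, they are edge-disjoint in $H$.
\end{proof}

\section{Optimality and remarks}\label{sec:remarks}

The extremal sets lie on $d$ rays, apart from $d$ distant points. Regularity pushes the common point past about half of the set. One of the distant points can then be joined to little more than the outer half of a single ray.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $v_1,\dots,v_d$ be unit vectors with $\langle v_i,v_j\rangle=1/2$ for $i\neq j$. They form a basis. Let $\phi_1,\dots,\phi_d$ be the dual basis, so that the $i$-th coordinate of a vector $z$ is $z^{(i)}=\langle\phi_i,z\rangle$. Put $K=10d$ and
\[
x_j=K^jv_{i(j)}\quad(1\le j\le n-d),\qquad y_i=-\Lambda\phi_i\quad(1\le i\le d),
\]
where $i(j)\in\{1,\dots,d\}$ is congruent to $j$ modulo $d$. Choose $\Lambda$ so large that these $n$ points are distinct and that $\Lambda>|\langle p,x_j-p\rangle|$ for all $j$ and all $p$ in the union $\Omega$ of the balls $D(x_kx_l)$.

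Let $G$ be an $r$-regular Tverberg graph for this set, with $r\ge1$, and let $p$ be a common point of its balls. Put $h=\lceil n/2\rceil-d\ge1$ and $X=\{x_j:j\ge h\}$. Then $|X|=\lfloor n/2\rfloor+1$. An independent set in $G$ has at most $n/2$ vertices, so $G$ has an edge $xx'$ inside $X$. In particular, $p\in\Omega$.

We show that $p^{(i)}>K^h/(5d)$ for some $i$. Suppose not. Let $\alpha$ be the sum of the positive coordinates of $x-p$, and let $\beta$ be the sum of the absolute values of its negative coordinates. Then $\alpha\ge\frac9{10}K^h$ and $\beta<\frac15K^h$, so $\beta<\alpha/4$. Define $\alpha'$ and $\beta'$ in the same way for $x'-p$. All products $\langle v_i,v_j\rangle$ lie in $[1/2,1]$, and hence
\[
\langle x-p,x'-p\rangle\ge\tfrac12\alpha\alpha'-\alpha\beta'-\beta\alpha'>0 .
\]
This contradicts $p\in D(xx')$.

Fix $i$ with $p^{(i)}>K^h/(5d)=2K^{h-1}$. If $x_j$ is adjacent to $y_i$, then
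\[
0\ge\langle y_i-p,x_j-p\rangle=-\Lambda\bigl(x_j^{(i)}-p^{(i)}\bigr)-\langle p,x_j-p\rangle .
\]
So $x_j^{(i)}\ge p^{(i)}-1>K^{h-1}$, which forces $i(j)=i$ and $j\ge h$. There are at most $\lceil|X|/d\rceil\le\frac n{2d}+1$ such indices $j$. The vertex $y_i$ has at most $d-1$ other neighbors, so $r\le\frac n{2d}+d$.
\end{proof}

Corollary \ref{cor:number} follows from Theorems \ref{thm:cycles} and \ref{thm:upper}. When $n$ is even, each Hamiltonian cycle splits into two perfect matchings. So, for even $n$, the same two theorems show that the guaranteed number of edge-disjoint perfect matchings whose union is a Tverberg graph is $(\frac1{2d}-o(1))n$.

The threshold $n_0$ in Theorem \ref{thm:cycles} is very large, because it comes from (R1) and (R3). In contrast, Theorem \ref{thm:regular} already gives a Tverberg $2$-factor for $100d^2+4d$ points. It would be interesting to know whether Hamiltonian cycles obey the same bound as regular graphs.

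\begin{problem}
Is $t(d,k)=4dk+O(d^2)$, uniformly in $d$ and $k$?
\end{problem}

Problem \ref{prob:ST} asks whether $t(d,1)=3$. Our method cannot show this, since it needs points of large depth, and $d+1$ affinely independent points admit no point of depth greater than one.

Finally, we have only considered regular spanning graphs. For collinear points, every Tverberg graph becomes bipartite after deleting at most one vertex. Among graphs of bounded degree with that property, trees seem the natural next case.

\begin{problem}
Fix $d$ and $\Delta$, and let $n$ be large. Is every tree with $n$ vertices and maximum degree at most $\Delta$ isomorphic to a Tverberg graph for every set of $n$ points in $\rr^d$?
\end{problem}

\begin{thebibliography}{HMSSY13}

\bibitem[AS04]{AS04}
N. Alon and A. Shapira, \emph{Testing subgraphs in directed graphs}, J. Comput. System Sci. \textbf{69} (2004), 354--382.

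\bibitem[BP24]{BP24}
P. Barabanshchikova and A. Polyanskii, \emph{Intersecting diametral balls induced by a geometric graph II}, Discrete Math. \textbf{347} (2024). arXiv:2303.10706.

\bibitem[BCF+23]{BCF23}
S. Bereg, O. Chac\'on-Rivera, D. Flores-Pe\~naloza, C. Huemer, P. P\'erez-Lantero, and C. Seara, \emph{On maximum-sum matchings of points}, J. Global Optim. \textbf{85} (2023), 111--128.

\bibitem[EJ70]{EJ70}
J. Edmonds and E. L. Johnson, \emph{Matching: a well-solved class of integer linear programs}, Combinatorial Structures and Their Applications, Gordon and Breach, 1970, pp. 89--92.

\bibitem[Erd64]{Erd64}
P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem[FK05]{FK05}
A. Frieze and M. Krivelevich, \emph{On packing Hamilton cycles in $\eps$-regular graphs}, J. Combin. Theory Ser. B \textbf{94} (2005), 159--172.

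\bibitem[HMSSY13]{HMSSY13}
H. Huang, J. Ma, A. Shapira, B. Sudakov, and R. Yuster, \emph{Large feedback arc sets, high minimum degree subgraphs, and long cycles in Eulerian digraphs}, Combin. Probab. Comput. \textbf{22} (2013), 859--873. arXiv:1202.2602.

\bibitem[HPSS19]{HPSS19}
C. Huemer, P. P\'erez-Lantero, C. Seara, and R. I. Silveira, \emph{Matching points with disks with a common intersection}, Discrete Math. \textbf{342} (2019), 1885--1893.

\bibitem[KO14]{KO14}
D. K\"uhn and D. Osthus, \emph{Hamilton decompositions of regular expanders: applications}, J. Combin. Theory Ser. B \textbf{104} (2014), 1--27.

\bibitem[LPY25]{LPY}
A. Lo, V. Patel, and M. A. Y\i ld\i z, \emph{Cycle partitions in dense regular digraphs and oriented graphs}, Forum Math. Sigma \textbf{13} (2025). arXiv:2309.11677.

\bibitem[Mat02]{Mat02}
J. Matou\v{s}ek, \emph{Lectures on Discrete Geometry}, Springer, 2002.

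\bibitem[PPV24]{PPV24}
O. Pirahmad, A. Polyanskii, and A. Vasilevskii, \emph{Intersecting diametral balls induced by a geometric graph}, Discrete Comput. Geom. \textbf{71} (2024), 480--497. arXiv:2108.09795.

\bibitem[Pol25]{Pol25}
A. Polyanskii, \emph{No-dimensional Tverberg-type problems}, 2025. arXiv:2506.13451.

\bibitem[Sch03]{Sch03}
A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem[ST21]{ST21}
P. Sober\'on and Y. Tang, \emph{Tverberg's theorem, disks, and Hamiltonian cycles}, Ann. Comb. \textbf{25} (2021), 995--1005. arXiv:2011.12218.

\bibitem[Tve66]{Tve66}
H. Tverberg, \emph{A generalization of Radon's theorem}, J. London Math. Soc. \textbf{41} (1966), 123--128.

\end{thebibliography}

\end{document}
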